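# The Ising-Kondo lattice at weak coupling: small ordered moments beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled Ising-Kondo lattice with transverse field, proposed as an $f$-moment Hamiltonian for URu$_2$Si$_2$, has an antiferromagnetic phase with an anomalously small ordered moment. We treat the square and centred tetragonal lattices ($d=2,3$) when the exchange $I$ is small compared with the bandwidth $2W$. Néel order persists, at zero and at low temperature, up to and beyond a singlet splitting $\Delta_*\propto(I^2/W)\ln^d(W/I)$. In an interval above $\Delta_*$ the $f$ moment is nonzero but as small as a power of $I/W$. Throughout this range the ratios of the exact $f$- and conduction-electron moments to their mean-field values tend to one, so the logarithmic response of the conduction electrons is also asymptotically exact. The proof is a Peierls argument at scales above the electronic coherence length. It uses neither reflection positivity nor an expansion about saturated moments.

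## I. Introduction

URu$_2$Si$_2$ combines a large specific heat anomaly at 17.5 K with a staggered moment of a few hundredths of a Bohr magneton [1]. This raised the question of how a lattice of full-sized $f$ moments can order so weakly. Later diffraction work indicates that the small moment of this compound is parasitic [2], but the question is a general one. Sikkema, Buyers, Affleck & Gan [3] addressed it in the mean-field approximation for two-level $f$ ions. They found small moments over an extended range of parameters, with a logarithmically enhanced polarization of the conduction electrons. To our knowledge it has not been shown that such a phase survives fluctuations. Here we prove that it does.

The Hamiltonian of Ref. [3] is

$$H=\sum_{k\sigma}\epsilon_k c^\dagger_{k\sigma}c_{k\sigma}+I\sum_x S^3_x s^3_x-\Delta\sum_x S^1_x,\tag{1}$$

where $\vec s_x$ is the conduction-electron spin and the spin-$\frac12$ operators $\vec S_x$ act on two crystal-field singlets split by $\Delta$. The sites are the points of $\mathbb Z^d$ whose coordinates all have the same parity. Hopping along $(\pm1,\dots,\pm1)$ gives

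$$\epsilon_k=-W\prod_{i=1}^d\cos k_i .\tag{2}$$

This is the square lattice for $d=2$ and the centred tetragonal lattice of Ref. [3] for $d=3$. The sublattice sign is $\tau_x=(-1)^{x_1}=e^{iQ\cdot x}$. The chemical potential is zero, which gives half-filling.

At $\Delta=0$ the $f$ spins are conserved and Eq. (1) is of Falicov-Kimball type [4]. Kennedy & Lieb [5] proved low-temperature order in that setting, where the ground-state moments are saturated. Quantum dynamics of the localized variables has been treated rigorously at strong coupling, by contour expansions [6] or by reflection positivity in the presence of magnetic flux [7]. A recent proof of Néel order in the Hubbard model [8] also concerns strong coupling. For $\Delta>0$, Eq. (1) has been studied numerically in one dimension [9].

None of these results reaches the small-moment regime in $d\ge2$, where each $f$ spin points almost along the transverse field. Nor does weak coupling by itself make mean-field theory accurate: in the Hubbard model, fluctuations are found to reduce the order parameter by a finite factor however small the coupling is [10].

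We state the result in Sec. II. In Sec. III we separate the electronic energy into high and low frequencies, and in Sec. IV we deduce long-range order. Three appendices complete the estimates. We borrow coarse-graining from the theory of Kac potentials [11], the passage from energy barriers to probabilities from quantum Peierls arguments [12], and the choice of a favourable cut from the variational theory of interfaces [13].

## II. Mean-Field and Exact Moments

Set $W=1$, $g=I/4>0$ and $B=\Delta/2>0$. With $\int dk$ denoting the zone average, let

$$\chi(\delta)=\int\frac{dk}{\sqrt{\epsilon_k^2+\delta^2}} .\tag{3}$$

The zero-temperature mean-field equations of Ref. [3] become

$$B=g^2\chi(gm_0)\sqrt{1-m_0^2},\qquad m_f=\tfrac12m_0,\qquad m_c=\tfrac12gm_0\,\chi(gm_0),\tag{4}$$

and have a unique solution $0<m_0<1$. Since $|\cos k|$ has density $2/\pi$ at the origin, the density of $|\epsilon_k|$ behaves as $(2/\pi)^d\ln^{d-1}(1/\epsilon)/(d-1)!$ for small $\epsilon$. Hence

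$$\chi(\delta)\sim\frac{(2/\pi)^d}{d!}\ln^d\frac1\delta,\qquad -\delta\chi'(\delta)\ge c\ln^{d-1}\frac1\delta .\tag{5}$$

On a torus of $N$ sites let $\mathcal S_f=N^{-1}\sum\tau_xS^3_x$ and $\mathcal S_c=N^{-1}\sum\tau_xs^3_x$. We define the exact moments in the Gibbs state, with no symmetry-breaking field, by

$$M_f=\langle|\mathcal S_f|\rangle,\qquad M_c=-\langle\,\mathrm{sgn}(\mathcal S_f)\,\mathcal S_c\rangle .\tag{6}$$

The limit $N\to\infty$ is taken first, through tori whose side is a multiple of an integer depending on the parameters. Our statements hold for both the upper and the lower limit. A positive $M_f$ means Néel long-range order. By $T=0$ we mean the limit $T\to0$ at fixed $N$.

**Theorem.** *Let $d=2$ or $3$ and fix $0<a\le\frac13$. As $g\to0$,*

$$M_f/m_f\to1,\qquad M_c/m_c\to1,$$

*uniformly in all $\Delta$ and $T$ for which*

$$m_0\ge g^{a/50},\qquad 0\le T\le g^{2+a}.\tag{7}$$

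To display the consequences, put $\Delta_*=(2/\pi)^dI^2\ln^d(W/I)/(8\,d!\,W)$, take $a=\frac13$, and hold $\Delta/\Delta_*$ fixed. Equations (4) and (5) give

$$M_f=\begin{cases}\frac12\sqrt{1-(\Delta/\Delta_*)^2}+o(1), & \Delta<\Delta_*,\\[1mm] (I/W)^{(\Delta/\Delta_*)^{1/d}-1+o(1)}, & 1\le\Delta/\Delta_*<(151/150)^d .\end{cases}\tag{8}$$

The second line is the small-moment phase. In both regimes $M_c/M_f$ is asymptotic to a constant times $(I/W)\ln^d[W/(IM_f)]$.

In the proof, $c$ and $C$ are positive constants depending only on $d$ and $a$. The symbols $\lesssim$ and $\tilde O$ allow in addition a fixed power of $\ln(1/g)$. We take $g$ small, and then $N$ so large that momentum sums may be replaced by integrals within our bounds. We write $(u,v)$ for the scalar product, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms. Set

$$\Omega=g^a,\qquad\mu=g^{a/50}.$$

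Condition (7) implies $B\lesssim g^2$.

## III. Analytic Behaviour in Two Frequency Ranges

Let $\varphi_x=2\tau_xS^3_x=\pm1$ and $X_x=2S^1_x$, and let $K$ be the hopping matrix. Then

$$H=H_c(\varphi)-B\sum_xX_x,\qquad h(u)=K+g\tau u .\tag{9}$$

Here $H_c(u)$ has one-particle Hamiltonian $h(u)$ for up spins and $h(-u)=-\tau h(u)\tau$ for down spins. Its lowest eigenvalue is

$$E(u)=-\mathrm{Tr}|h(u)|=-\frac1\pi\int_0^\infty d\omega\,\ln\det\!\big(1+h(u)^2/\omega^2\big).\tag{10}$$

We denote by $E_<(u)$ the part of this integral with $\omega<\Omega$. Both $E_<$ and the diagonal elements $|h(u)|_{xx}$ are even in $u$. All fields below satisfy $|u_x|\le2$.

We use the Combes-Thomas bound [14]. If $z$ is at distance at least $\kappa$ from the spectrum of $h(u)$, then

$$\|1_{S_1}(h(u)-z)^{-1}1_{S_2}\|\le C\kappa^{-1}e^{-c\min(\kappa,1)\,\mathrm{dist}(S_1,S_2)} .\tag{11}$$

Divide the torus into cubic *blocks* $b$ of side $\ell=2\lceil\ln^2(1/g)/(gm_0)\rceil$. For a union $S$ of blocks, $S'$ denotes $S$ together with all blocks that touch it, and $|S|$ is its number of sites.

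### A. High frequencies

For $\omega>\Omega$ we expand Eq. (10) in $g$, using $G=(i\omega+K)^{-1}$. Odd orders vanish because $\tau G\tau=-\bar G$. The second order is $-\frac12(u,Ju)$, where

$$J_{xy}=\frac{2g^2}\pi\int_\Omega^\infty|G_{xy}|^2d\omega\ge0,\qquad j=\sum_yJ_{xy}.\tag{12}$$

Let $A$ be a union of blocks, and let $\zeta_x=\pm1$ be constant along every bond lying outside $A$. If $u'=\zeta u$ outside $A$, then

$$E(u)-E(u')=E_<(u)-E_<(u')-\tfrac12\sum_{x,y\in A}J_{xy}(u_xu_y-u'_xu'_y)+O(g^2\Omega|A|).\tag{13}$$

To see this, consider first the orders $k\ge4$. Replacing $u$ by $\zeta u$ replaces every second $G$ in $\mathrm{Tr}(G\tau u)^k$ by $\zeta G\zeta$, and $\|\zeta G\zeta-G\|_1\le C|A|/\omega^2$. Passing from $\zeta u$ to $u'$ changes the potential by at most $Cg|A|$ in trace norm. These orders therefore contribute $O(g^4\Omega^{-4}|A|)$.

In second order, the omitted pairs either cancel or are separated by the boundary of $A$, which has $O(|A|/\ell)$ bonds. By Eq. (11), $\sum_z|z|J_{0z}\le Cg^2\Omega^{-2}$, so they contribute $O(g^3\Omega^{-2}|A|)$. Both errors are $O(g^2\Omega|A|)$ since $a\le\frac13$.

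We are thus led to the transverse-field Ising ferromagnet

$$H_A=-B\sum_{x\in A}X_x-\tfrac12\sum_{x,y\in A}J_{xy}\varphi_x\varphi_y .\tag{14}$$

On the whole torus, with an added term $-f\sum\varphi_x$, let $e(f)$ be its ground-state energy per site. Let $f(m)$ be the field that produces magnetization $m$. For $\delta=gm$ define $r$, $\lambda$ and $p$ by

$$r=(\omega^2+\delta^2+K^2)^{-1/2},\qquad \lambda p_{xy}=\frac{2g^2}\pi\int_0^\Omega r_{xy}^2\,d\omega,\qquad\sum_yp_{xy}=1 .\tag{15}$$

We fix $m$ by the exact self-consistency condition

$$f(m)=\lambda m .\tag{16}$$

Appendix A gives a solution with $m/m_0\to1$ when $m_0\le\frac13$. When $m_0>\frac13$ we may decrease $a$ without affecting Eq. (7), and for $a\le\frac1{10}$ we obtain $m=m_0+O(a^d)+o(1)$. In either case $m_0/2\le m\le2m_0$, so that $\ln^2(1/g)\le\delta\ell\lesssim1$.

Equation (5) and the density of states give $cg^2\le\lambda\lesssim g^2$ and $p_{xx}\lesssim\Omega$. The matrix $p$ is stochastic and is an integral of Schur squares of positive matrices, so $0\le p\le1$. Writing $r=\frac2\pi\int_0^\infty ds\,(s^2+r^{-2})^{-1}$ and using Eq. (11), we also have $\sum_{|z|\ge\ell}p_{0z}\le g^{10}$.

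Let $P$ be the projection onto functions constant on blocks. Let $p_\square=\sum_b1_bp1_b$ and $\|w\|_b^2=(w,1_bp1_bw)$, and define

$$\mathcal P=\tfrac12(P+p_\square),\qquad \Gamma=1-(1-p)(1-\mathcal P)(1-p)=p+p(1-p)+(1-p)\mathcal P(1-p).\tag{17}$$

Then $0\le\Gamma\le1$, $\Gamma$ fixes constant functions, and $\Gamma_{xx}\lesssim\Omega$.

We next bound $H_A$ below by a function of $\varphi$. The Griffiths, GHS and FKG inequalities apply to Eq. (14) through its Trotter representation [15]. Let $\rho_+$ be the ground state on the torus in the field $\lambda m$, and put $e_1=e(\lambda m)+\lambda m^2$. By GHS the magnetization is concave for $f\ge0$. Thus $-e(f)$ is concave in $f^2$, and its tangent at $f=\lambda m$ gives

$$e(f)\ge e_1-\tfrac12\lambda m^2-f^2/2\lambda .$$

By FKG, minus the ground-state energy in site-dependent fields $f_x$ is supermodular. Lorentz's inequality [16] states that, for given marginals, the mean of a supermodular function is largest when its arguments are comonotone. Applied to a random translate of $(f_x)$, it shows that the ground-state energy is at least $\sum_xe(f_x)$.

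Take $f_x=\lambda y_x$ on $A$ and $f_x=\lambda m$ elsewhere. As a trial state use an arbitrary state on $A$ and $\rho_+$ outside. Bounding the couplings across the boundary as in Eq. (13), we find for all real $y$

$$H':=H_A-|A|(e_1-\tfrac12\lambda m^2)+Cg^2\Omega|A|\ \ge\ \lambda\sum_{x\in A}(y_x\varphi_x-\tfrac12y_x^2).\tag{18}$$

A weak measurement lets us replace $y$ by an operator. Let $u$ equal $\varphi$ on $A$ and any fixed values elsewhere. Put $\Gamma_1=1-\sqrt{1-\Gamma}\le\Gamma$. Set $y=\Gamma_1^{1/2}z$, multiply Eq. (18) on both sides by $(2\pi)^{-N/4}\exp(-\frac14\|z-\Gamma_1^{1/2}u\|^2)$, and integrate over $z\in\mathbb R^N$.

On the left, $X_x$ is multiplied by $e^{-(\Gamma_1)_{xx}/2}$. On the right, $y_x$ has mean $(\Gamma_1u)_x$ and variance $(\Gamma_1)_{xx}$. For $x\notin A$ we add the inequality $\frac12u_x^2\ge u_x(\Gamma_1u)_x-\frac12(\Gamma_1u)_x^2$. Since $2\Gamma_1-\Gamma_1^2=\Gamma$, the result is

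$$H'+\frac\lambda2\sum_{x\notin A}u_x^2\ \ge\ \frac\lambda2(u,\Gamma u)-\frac{B+\lambda}2\sum_{x\in A}\Gamma_{xx}.\tag{19}$$

This step used only Eq. (18) and $0\le\Gamma\le1$. If $u=\pm m$ outside $A$, it becomes

$$H_A\ge|A|e_1+\tfrac12\lambda\big[(u,\Gamma u)-m^2N\big]-\tilde O(g^2\Omega|A|).\tag{20}$$

The state $\rho_+$ nearly saturates this bound:

$$\langle H_A\rangle_+=|A|e_1+O(g^2\Omega|A|),\qquad\langle\varphi_x\rangle_+=m,\qquad\big\langle\|\varphi-m\|_b^2\big\rangle_+\lesssim\Omega|b| .\tag{21}$$

The first two statements follow from translation invariance. For the third, Eq. (20) on the whole torus gives $\langle(\varphi-m,\Gamma(\varphi-m))\rangle_+\lesssim\Omega N$, and Eq. (17) gives $p_\square\le2\mathcal P\le4\Gamma$.

### B. Low frequencies

Adding the low-frequency energy to the bound (20) produces the functional

$$\mathcal G(u)=E_<(u)-E_<(m)+\tfrac12\lambda\big[(u,\Gamma u)-m^2N\big].\tag{22}$$

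We show that it is a double well with a gradient term. Let $\bar u_b$ be the block average, and let

$$\mathcal D_b(u)=\|u-\bar u_b\|_b^2+|b|\,(|\bar u_b|-m)^2+|b|\sum_{b'\sim b}(\bar u_b-\bar u_{b'})^2,\tag{23}$$

where $b'\sim b$ means that the blocks share a face. Then, for $|u_x|\le1$,

$$g^2m^4\sum_b\mathcal D_b(u)\lesssim\mathcal G(u).\tag{24}$$

For the proof, define

$$F(u)=r^{1/2}(i\omega+h(u))r^{1/2},\qquad V(w)=g\,r^{1/2}\tau w\,r^{1/2}.$$

The matrix $F(m)$ is unitary, $F(u+w)=F(u)+V(w)$, and $\int_0^\Omega\|V(w)\|_2^2\,d\omega=\frac\pi2\lambda(w,pw)$. Also

$$\|F(u)\|_2^2-N=g^2\sum_{x,y}r_{xy}^2u_xu_y-\delta^2\,\mathrm{Tr}\,r^2 .$$

Apply $\ln s^2\le s^2-1-(s-1)^2$ to the singular values of $F(u)$. This is Carleman's determinant inequality [17] with a remainder, and it gives

$$\mathcal G(u)\ge\frac\lambda2(u,(\Gamma-p)u)+\frac1\pi\int_0^\Omega\big\||F(u)|-1\big\|_2^2\,d\omega .\tag{25}$$

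Put $v=pu$, so that $|v_x|\le1$. By Eq. (17), the first term bounds each of

$$\lambda(v,(1-p)v),\qquad\lambda(u-v,p(u-v)),\qquad\lambda(u-v,\mathcal P(u-v))$$

by $2\mathcal G$.

The first of these controls the variation of $v$ on each sublattice. Let $\gamma=\prod_{i>1}|\cos k_i|$ and $\nu^2=s^2+\omega^2+\delta^2$. Integration over $k_1$ gives

$$(-1)^nr_{0,2ne_1}=\frac2\pi\int dk_\perp\int_0^\infty ds\,\frac{e^{-2n\,\mathrm{arsinh}(\nu/\gamma)}}{\nu\sqrt{\nu^2+\gamma^2}} .$$

The region $s\le\delta$, $\gamma\ge\frac12$ shows that this exceeds $c$ for $1\le n\le1/\delta$ and $\delta\le\omega\le2\delta$. Hence $\lambda p_{0,2ne_i}\ge cg^2\delta$ along each axis, and

$$\lambda(1-\hat p_q)\ge cg^2\min\{1,\ \mathrm{dist}(q,\pi\mathbb Z^d)^2/\delta^2\}.\tag{26}$$

Modulo the reciprocal lattice, $\pi\mathbb Z^d$ consists of $0$ and $Q$.

The remainder in Eq. (25) controls the modes near $Q$ and the amplitude of $v$. The quantity $\||F|-1\|_2$ is the distance from $F$ to the unitary group, so it changes by at most $\|V(u-v)\|_2$ when $u$ is replaced by $v$. Since $\|F(v)\|\le3/m$, we get

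$$\int_0^\Omega\|F(v)^*F(v)-1\|_2^2\,d\omega\le C\mathcal G/m^2 .$$

Commuting one factor of $r$ gives the identity

$$r^{1/2}[F(v)^*F(v)-1]r^{1/2}=r^2\big\{g^2(v^2-m^2)+g\tau[v,K]\big\}r+r\,[g\tau v,r]\,(h(v)+i\omega)\,r .\tag{27}$$

Here $\|r\|\le1/\delta$ and $\|(h(v)+i\omega)r\|\le3/m$, while $\int_0^\Omega\|[g\tau v,r]\|_2^2\,d\omega=\pi\lambda(v,(1-p)v)$. Of the two terms in braces, one commutes and the other anticommutes with $\tau$, so their contributions are orthogonal in Hilbert-Schmidt norm. Each contribution therefore obeys $\delta^2\int\|\cdot\|_2^2\,d\omega\le C\mathcal G/m^2$.

In momentum space these two squared norms carry the weights $\int dk\,r_k^4r_{k+q}^2$ and $\int dk\,r_k^4r_{k+q}^2(\epsilon_k-\epsilon_{k+q})^2$. Keep only $\delta\le\omega\le2\delta$ and $\delta\le|\epsilon_k|\le2\delta$. The first weight is then at least $c\delta^{-5}$ for $|q|\le\delta/2$, and the second is at least $c\delta^{-3}$ for $|q-Q|\le\delta/2$. With Eq. (26) we obtain

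$$\sum_{|q|\le\delta/2}\big|\widehat{(v^2-m^2)}_q\big|^2+\sum_q\min\{1,|q|^2/\delta^2\}\,|\hat v_q|^2\le\frac{C\mathcal G}{g^2m^2},\tag{28}$$

where $|q|$ is the distance to the reciprocal lattice and the Fourier transform is unitary.

It follows that $\|v-v(\cdot+z)\|^2\le C(1+\delta^2|z|^2)\mathcal G/(g^2m^2)$. The same bound holds for $v^2$. Averaging it over $|z|\le1/\delta$ bounds the modes of $v^2-m^2$ with $|q|>\delta/2$, and so

$$\big\||v|-m\big\|^2\le m^{-2}\|v^2-m^2\|^2\le C\mathcal G/(g^2m^4).$$

Taking $|z|\le C\ell$ bounds $\|v-Pv\|^2$ and the differences of neighbouring block averages of $v$. Finally, the bound on $(u-v,\mathcal P(u-v))$ transfers these estimates from $v$ to $u$. This proves Eq. (24).

We shall also need two locality estimates, proved in Appendix B. First, if $w$ is supported on a union $S$ of blocks and $s=\pm1$, then

$$\Big|E_<(u+w)-E_<(u)+s\lambda m\sum_xw_x\Big|\lesssim\frac{g^2}m\sum_{b\subset S'}\big(\|w\|_b^2+\|u-sm\|_b^2\big)+g^5|S| .\tag{29}$$

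Second, suppose that $u=u'$ on $S'$. Suppose also that $u$ is identically $m$ or $-m$ on each block of $S'\setminus S$, with the same sign on touching blocks. Then

$$\Big|\sum_{x\in S}\big(|h(u)|_{xx}-|h(u')|_{xx}\big)\Big|\le g^5|S'\setminus S| .\tag{30}$$

## IV. Small Ordered Moment

Set $M=\lceil\mu^{-6}\rceil$ and $Y=\lceil\mu^{-23}\rceil$. Group the blocks into cubic *boxes* $\mathcal B$ of side $L=Y\ell$, and let the side of the torus be a multiple of $L$.

Let $\Psi(t)=t(2-|t|)$ for $|t|\le1$ and $\Psi(t)=\mathrm{sgn}\,t$ otherwise. Put $\psi_b=\Psi(\bar\varphi_b/m)$, and let $\psi_{\mathcal B}$ be its average over a box. Both $1-|\psi_b|$ and $|\psi_b-\psi_{b'}|$, for $b'\sim b$, are at most $3\mathcal D_b(\varphi)/(m^2|b|)$.

Write $\sigma_{\mathcal B}=\sum_{b\subset\mathcal B}\mathcal D_b(\varphi)/(m^2|\mathcal B|)$ and $t_-=\max(-t,0)$. The $\ell^1$ Poincaré inequality, on one box or on two boxes sharing a face, gives for $s=\pm1$

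$$1-s\psi_{\mathcal B}\le CY\sigma_{\mathcal B}+2(s\psi_{\mathcal B})_-,\qquad|\psi_{\mathcal B}-\psi_{\mathcal B'}|\le CY(\sigma_{\mathcal B}+\sigma_{\mathcal B'}).\tag{31}$$

The deviation from a prescribed sign, $\mathcal N_b^s=\|\varphi-sm\|_b^2+|b|(\bar\varphi_b-sm)^2$, is at most $C\mathcal D_b+Cm^2|b|(1-s\psi_b)$. Therefore

$$\sum_{b\subset\mathcal B}\mathcal N_b^s\le CY\sum_{b\subset\mathcal B}\mathcal D_b+Cm^2|\mathcal B|\,(s\psi_{\mathcal B})_- .\tag{32}$$

### A. Probability of a domain wall

Let $\zeta=\pm1$ be a function on boxes. Call a face across which it changes sign a *wall*, and suppose there are $n\ge1$ walls. Let $U_0$ be the union of the boxes having a wall as a face. Let $U_i$ consist of the boxes within $i$ boxes of $U_0$ in the maximum norm, and put $U=U_M$. Thus $|U|\le CnM^d|\mathcal B|$. We claim that

$$\mathrm{Prob}\{\zeta_{\mathcal B}\psi_{\mathcal B}\ge0\text{ for all }\mathcal B\subset U\}\le e^{-n\ln^2(1/g)} .\tag{33}$$

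It suffices to take $T>0$. We assume that Eq. (33) fails and construct a state whose free energy $\Phi$ is below that of the Gibbs state $\rho$.

*Tilting the state.* Define

$$\mathcal T=gm|\mathcal B|\sum_{\mathcal B\subset U}(\zeta_{\mathcal B}\psi_{\mathcal B})_-,\qquad\tilde\rho=Z^{-1}e^{-\mathcal T/2}\rho\,e^{-\mathcal T/2}.$$

By assumption $\ln(1/Z)\le n\ln^2(1/g)$. Jensen's inequality gives $\langle\mathcal T\rangle_{\tilde\rho}\le\ln(1/Z)$.

The state $\tilde\rho$ has the same spectrum as $Z^{-1}\rho^{1/2}e^{-\mathcal T}\rho^{1/2}$. The latter is at most $\rho/Z$, so its free energy exceeds $\Phi(\rho)$ by at most $T\ln(1/Z)$. The energies of these two states differ by $-\langle[e^{-\mathcal T/2},[e^{-\mathcal T/2},H]]\rangle_\rho/2Z$. This is at most $CBg^2|U|$, because $\mathcal T$ depends only on the spins in $U$ and changes by at most $4g$ under a spin flip. Hence

$$\Phi(\tilde\rho)-\Phi(\rho)\lesssim g^2\Omega|U|,\qquad\Big\langle\sum_{\mathcal B\subset U}(\zeta_{\mathcal B}\psi_{\mathcal B})_-\Big\rangle\le g^{1/2}n .\tag{34}$$

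Here and in the rest of this subsection, averages over $\varphi$ refer to $\tilde\rho$.

*Choosing a cut.* Let $D_i=\sum_{b\subset U_i}\langle\mathcal D_b\rangle$. Across a wall,

$$2\le(1-\zeta_{\mathcal B}\psi_{\mathcal B})+|\psi_{\mathcal B}-\psi_{\mathcal B'}|+(1-\zeta_{\mathcal B'}\psi_{\mathcal B'}).$$

Summing over walls and using Eqs. (31) and (34), we get

$$D_0\ge c\,m^2n|\mathcal B|/Y .\tag{35}$$

Since $D_M\le C|U|\le D_0/g$, there is an $i\le M-3$ with $D_{i+2}-D_i\lesssim D_i/M$.

Let $A_k$ consist of the blocks within $k$ blocks of $U_0$. Average Eq. (32) over the shells $A_{k+2}\setminus A_{k-2}$ with $(i+1)Y+3\le k\le(i+2)Y-2$. For some such $k$,

$$\mathcal N:=\sum_{b\subset A_{k+2}\setminus A_{k-2}}\mathcal N_b^{\zeta}\qquad\text{satisfies}\qquad\langle\mathcal N\rangle\lesssim\frac{D_i}M+\frac{g^{1/2}m^2n|\mathcal B|}Y .\tag{36}$$

Put $A=A_k$. Outside $U_1$, touching blocks have the same value of $\zeta$.

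*Separating inside from outside.* Let $u^{\rm in}$ equal $\varphi$ on $A$ and $m\zeta$ elsewhere. Let $u^{\rm out}$ equal $m$ on $A$ and $\zeta\varphi$ elsewhere. Then

$$|E_<(\varphi)-E_<(u^{\rm in})-E_<(u^{\rm out})+E_<(m)|\lesssim(g^2/m)\,\mathcal N+g^2\Omega|A| .\tag{37}$$

To prove this, reset $\varphi$ to $m\zeta$ on $A_{k+1}\setminus A_{k-1}$, making the corresponding changes in $u^{\rm in}$ and $u^{\rm out}$. Apply Eq. (29) separately to the parts with $\zeta=1$ and $\zeta=-1$. The linear terms cancel, and the remaining change is within the stated bound.

After the reset, take $S$ to be $A$, or the part of its complement with $\zeta=1$, or the part with $\zeta=-1$. On $S'$ the four fields coincide in pairs up to an overall sign, and the two members of each pair enter Eq. (37) with opposite signs. By Eq. (30), the same combination of the full energies $E$ is $O(g^5|A|)$. Applying Eq. (13) to the pairs $(\varphi,u^{\rm out})$ and $(u^{\rm in},m)$ converts $E$ to $E_<$, and the terms in $J$ cancel.

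*Removing the walls.* Flip the $f$ and conduction spins wherever $\zeta=-1$. Then replace the $f$ spins in $A$ by those of an independent copy of $\rho_+$. The resulting field $\varphi^{\rm new}$ equals $\zeta\varphi$ outside $A$. Equations (29) and (21) give

$$\langle E_<(\varphi^{\rm new})-E_<(u^{\rm out})\rangle\lesssim(g^2/m)\big(\langle\mathcal N\rangle+\Omega|A|\big).\tag{38}$$

Appendix C adjusts the conduction electrons by an operation confined to $U$, after which the total change of energy obeys

$$\delta\langle H\rangle\le\langle E(\varphi^{\rm new})-E(\varphi)\rangle-B\sum_{x\in A}\big(\langle X_x\rangle_+-\langle X_x\rangle\big)+\tilde O\big((g^{5/2}+L^{-2})|U|\big).\tag{39}$$

We insert Eq. (13), then Eqs. (37) and (38), and finally Eqs. (20) and (21). This yields

$$\delta\langle H\rangle\le-\langle\mathcal G(u^{\rm in})\rangle+\tilde O\big((g^2/m)\langle\mathcal N\rangle+(g^2\mu^{49}+L^{-2})|U|\big).\tag{40}$$

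The flip is unitary, and the subsequent operations leave the state outside $U$ unchanged. The entropy therefore changes by at most $2|U|\ln8$. This cost, and the one in Eq. (34), fit within the last error term.

It remains to compare sizes. Since $\mathcal D_b(u^{\rm in})=\mathcal D_b(\varphi)$ on $U_i$, Eq. (24) gives a gain of at least $g^2m^4D_i$, up to logarithms. The term $g^2D_i/(mM)$ from Eq. (36) is smaller by a factor $O(\mu)$.

In units of $g^2m^2n|\mathcal B|$, Eq. (35) shows that the gain is at least $\mu^{27}$, again up to logarithms. Since $L^{-1}\le Cgm/Y$, the remaining costs in the same units are

$$\lesssim M^d(\mu^{47}+Y^{-2})+g^{1/2}/(mY)\lesssim\mu^{28}.$$

Thus the final state has free energy below $\Phi(\rho)$, contrary to the Gibbs variational principle. This proves Eq. (33).

### B. Long-range order and the size of the moments

Let $s_{\mathcal B}=\mathrm{sgn}\,\psi_{\mathcal B}$, with $\mathrm{sgn}\,0=1$. Link two walls of $s$ when their individual neighbourhoods $U_M$ intersect. Call a linked class *small* if its diameter is less than a quarter of the side of the torus.

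A small class is a closed surface inside a cube. It is therefore the set of walls of a function $\zeta$ equal to $1$ outside that cube. On the connected set $U_M$ of the class we have $s=\zeta$ or $s=-\zeta$, so Eq. (33) applies.

The union of all the other classes is the set of walls of the product of $s$ with these functions $\zeta$. That product agrees with $s$ on its own set $U_M$, so Eq. (33) applies to it as well.

If $s_{\mathcal B}\ne s_{\mathcal B'}$, either a small class separates the two boxes or some class is not small. In the first case there are at most $(CM)^{Cn}$ possible classes with $n$ walls. In the second, let the torus have $\mathcal L$ boxes on a side. A total of $n$ walls then makes up at most $CMn/\mathcal L$ classes that are not small. Their positions contribute a factor $\mathcal L^{CMn/\mathcal L}\le2^n$ for large $\mathcal L$, so the same count holds. Uniformly in the two boxes,

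$$\mathrm{Prob}\{s_{\mathcal B}\ne s_{\mathcal B'}\}\le\sum_{n\ge1}(CM)^{Cn}e^{-n\ln^2(1/g)}\le g .\tag{41}$$

To find the moments, repeat the replacement leading to Eq. (40) on the Gibbs state itself, with $\zeta=1$ and $A$ the whole torus. There is now no shell and no $L^{-2}$ term, and the electrons also give up their excitation energy $H_c(\varphi)-E(\varphi)\ge0$. The variational principle and Eq. (24) give

$$\langle H_c(\varphi)-E(\varphi)\rangle\lesssim g^2\mu^{49}N,\qquad\sum_b\langle\mathcal D_b\rangle\lesssim\mu^{45}N .\tag{42}$$

Let $s$ be the sign of one fixed box. Equations (32), (41) and (42) imply

$$\sum_b\langle\mathcal N_b^s\rangle\lesssim\mu^{22}N .\tag{43}$$

In particular $\langle(2\mathcal S_f-sm)^2\rangle\lesssim\mu^{22}$. Hence $M_f=\frac12m+\tilde O(\mu^{11})$. Also $s$ differs from $\mathrm{sgn}\,\mathcal S_f$ with probability $\lesssim\mu^{22}/m^2$, so Eq. (43) remains true with $s=\mathrm{sgn}\,\mathcal S_f$. We now make this choice.

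For $\eta=\pm\mu^{11}$ we have the operator inequality

$$H_c(\varphi)+2g\eta Ns\,\mathcal S_c=H_c(\varphi+\eta s)\ge E(\varphi+\eta s).$$

Equations (13), (29) and (43) give

$$N^{-1}\langle E(\varphi+\eta s)-E(\varphi)\rangle=-\eta(\lambda+j)m+\tilde O(g^2\mu^{21}).$$

Using Eq. (42) with both signs of $\eta$, we conclude that $2gM_c=(\lambda+j)m+\tilde O(g^2\mu^{10})$.

By Eqs. (12) and (15), $\lambda+j=g^2\chi(gm)+O(g^3)$. The theorem now follows from the estimate of $m/m_0$ in Appendix A. When $m_0>\frac13$, we let $a\to0$ after $g\to0$.

## V. Discussion

We have proved that the small-moment antiferromagnet of Ref. [3] is a true phase of the Hamiltonian (1), on the lattice proposed for URu$_2$Si$_2$. In the range (7), fluctuations change neither ordered moment at leading order. Two features account for this. The spin gap $gm$ of the conduction electrons is much larger than $\Delta$, so they follow the $f$ spins adiabatically. In addition, the exchange they mediate is spread over a diverging number of sites.

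For fixed $\Delta/\Delta_*<1$ the exponent $a$ may be arbitrarily small. Order then persists up to temperatures $W(I/W)^{2+o(1)}$, which is the power of $I$ given by mean-field theory.

The result is asymptotic, and the interval proved above $\Delta_*$ is narrow. We have not optimized the exponent $1/150$. We do not cover the parameters fitted to the material in Ref. [3], the one-dimensional lattice, or the specific heat. Whether order survives for all $\Delta$, as Eq. (4) predicts, is not settled here. Once the gap falls below $\Delta$, the adiabatic step of the proof would have to be replaced.

## Appendix A: Details of the Self-Consistent Moment

Replace $J$ by $tJ$ with $0\le t\le1$. The Griffiths and GHS inequalities give $0\le\partial_tm\le jm\,\partial_fm$, or equivalently $-jm\le\partial_tf\le0$ at fixed $m$. Integrating from free spins,

$$\frac{Bm}{\sqrt{1-m^2}}-jm\le f(m)\le\frac{Bm}{\sqrt{1-m^2}} .\tag{A1}$$

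The density of states gives $j=(a^d+o(1))g^2\chi(g)$ and $J_{00}\le Cg^2$.

Suppose first that $m_0>\frac13$ and $a\le\frac1{10}$. For $m\ge\frac16$ we have $\lambda=(1-a^d+o(1))g^2\chi(g)$. The upper bound in Eq. (A1) shows that $f(m)<\lambda m$ at $m^2=m_0^2-3a^d$. Since $f(m)\to\infty$ as $m\to1$, Eq. (16) has a solution above this value. The lower bound shows that it satisfies $m^2\le m_0^2+o(1)$.

Now suppose that $m_0\le\frac13$, so that $cB\le j\le B/2$. We sharpen Eq. (A1) for $m\le\frac12$.

The matrix $J$ is positive semidefinite. Indeed, its Fourier transform is an average over $k$ of a positive multiple of

$$\int_\Omega^\infty\frac{(\omega^2+\epsilon\epsilon')\,d\omega}{(\omega^2+\epsilon^2)(\omega^2+\epsilon'^2)},\qquad\epsilon=\epsilon_k,\quad\epsilon'=\epsilon_{k+q}.$$

When $\epsilon\epsilon'<0$, the integrand changes sign once, from negative to positive, and its integral over $(0,\infty)$ vanishes.

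In the ground state with magnetization $m$, let $\bar X=\langle X_x\rangle$ and $\Xi=\langle(\varphi,J\varphi)\rangle/(jN)\ge m^2$. Put $\lambda'=B/\sqrt{1-m^2}$. Free spins satisfy

$$-BX+\tfrac12(\lambda'+B^2/\lambda')\ge\lambda'(y\varphi-\tfrac12y^2).$$

Equation (19), with $\lambda'$ and $J/j$ in place of $\lambda$ and $\Gamma$, therefore gives

$$-B\bar X\ge-B\sqrt{1-m^2}+\tfrac12\lambda'(\Xi-m^2)-Cg^2 .$$

Comparison with the product state of the same magnetization gives

$$-B\bar X\le-B\sqrt{1-m^2}+\tfrac12j(\Xi-m^2).$$

Since $\lambda'-j\ge B/2$, we obtain $\Xi=m^2+O(g^2/B)$ and $\bar X=\sqrt{1-m^2}+O(g^2/B)$.

Next rotate every spin through a small angle $\theta$ in the plane of $\varphi$ and $X$. The magnetization changes by $\bar X\theta$ to first order, which costs at least $\frac12f'(m)\bar X^2\theta^2$ per site to second order. Evaluating the cost directly, and using $J\ge0$,

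$$f'(m)\bar X^2\le B\bar X+fm+\sum_yJ_{0y}\langle\varphi_0\varphi_y-X_0X_y\rangle\le B\bar X+fm+j\Xi-j\bar X^2 .$$

Hence the derivative of $\sqrt{1-m^2}\,(f+jm)$ is at most $B+Cg^2$. Together with Eq. (A1), this gives

$$B\le\sqrt{1-m^2}\,\big(f(m)/m+j\big)\le B+Cg^2 .\tag{A2}$$

Equation (16) thus takes the form $g^2\chi(gm)\sqrt{1-m^2}=B+O(g^2)$. By Eq. (5) and the intermediate value theorem, it has a solution with $|m/m_0-1|\le C/\ln^{d-1}(1/g)$.

## Appendix B: Details of the Locality Estimates

Write $R(u)=(i\omega+h(u))^{-1}$ and $R_0=R(m)$. The spectrum of $h(m)$ avoids $(-\delta,\delta)$. By Eq. (11), the part of $R_0$ connecting sets a distance $\ell/3$ apart has norm at most $C(\omega+\delta)^{-1}e^{-c\ln^2(1/g)}$, which is smaller than any power of $g$. We call such terms negligible.

*Equation (29).* By evenness we may take $s=1$.

Consider first $\omega<g^6$. Changing $u$ at one site is a rank-one perturbation. By eigenvalue interlacing, it changes this part of $E_<$ by at most the total variation of $\int_0^{g^6}\ln(1+\epsilon^2/\omega^2)\,d\omega$ on $|\epsilon|\le2$, which is $\tilde O(g^6)$. The corresponding part of $\lambda m$ is $O(g^6/m)$.

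For $\omega\ge g^6$, put $u_t=u+tw$. The $t$-derivative of this part of $E_<(u_t)$ is $-\frac2\pi\int d\omega\,\mathrm{Re\,Tr}\,g\tau wR(u_t)$. Insert

$$R(u_t)=R_0-R_0\,g\tau(u_t-m)\,R(u_t).$$

The first term gives the linear term of Eq. (29). In the second, the part of $u_t-m$ outside $S'$ is negligible. The part $w'=1_{S'}(u_t-m)$ contributes at most

$$\|V(w)\|_2\,\|V(w')\|_2\,\|r^{-1/2}R(u_t)r^{-1/2}\| .$$

Both $r^{-1}R(u_t)$ and $R(u_t)r^{-1}$ have norm at most $1+3g/\omega$. By interpolation the last factor obeys the same bound.

For $\omega\ge\delta$ this bound is at most $4/m$, and we use $\int\|V(w)\|_2^2\,d\omega=\frac\pi2\lambda(w,pw)$. For $\omega<\delta$, the matrix $r$ is at most $\sqrt5$ times its value at any frequency in $[\delta,2\delta]$. Hence $\|V(w)\|_2^2\le C\lambda(w,pw)/\delta$, while $\delta^{-1}\int_{g^6}^\delta(1+3g/\omega)\,d\omega\lesssim1/m$. The total is $\lesssim(g^2/m)[(w,pw)+(w',pw')]$.

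Finally, positivity of $p$ and the bound on its tail give $(w,pw)\le3^d\sum_b\|w\|_b^2+g^{10}\|w\|^2$. This proves Eq. (29).

*Equation (30).* We have

$$|h(u)|_{xx}-|h(u')|_{xx}=\frac2\pi\int_0^\infty\omega\,\mathrm{Im}[R(u)-R(u')]_{xx}\,d\omega .$$

Also $R(u)-R(u')=R(u)\,g\tau(u'-u)\,R(u')$, where $u'-u$ is supported in the complement $O$ of $S'$.

Let $\Theta$ be the indicator of the $\ell/2$-neighbourhood of $S$. Then

$$1_SR(u)1_O=1_SR(u)[K,\Theta]R(u)1_O .$$

The commutator is supported on a surface $\Sigma$ in the middle of $S'\setminus S$. It follows that $1_S[R(u)-R(u')]1_S$ has rank at most $|S'\setminus S|$. Its norm is at most $2/\omega$, so $\omega<g^6$ contributes $O(g^6|S'\setminus S|)$.

On the part of $\Sigma$ where $u=m$, substitute $R(u)=R_0-R_0\,g\tau(u-m)R(u)$. Both $O$ and the support of $u-m$ are at least $\ell/3$ away. The part where $u=-m$ is treated in the same way with $R(-m)$. Thus

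$$\|1_SR(u)1_O\|\le C\omega^{-2}(1+g/\omega)e^{-c\ln^2(1/g)},$$

and the same holds for $1_OR(u')1_S$. The integral over $\omega\ge g^6$ is therefore negligible.

## Appendix C: Details of the Conduction-Electron Adjustment

We prove Eq. (39) using IMS localization and its Fock-space version [18]. Put

$$\vartheta=\cos\alpha,\qquad\bar\vartheta=\sin\alpha,\qquad\alpha_x=\tfrac\pi2\min\{1,\mathrm{dist}(x,A')/L\}.$$

Then $\vartheta$ is supported in $U$, and $\bar\vartheta$ vanishes on $A'$, which contains all the walls. For any $h=h(u)$, both $h-\vartheta h\vartheta-\bar\vartheta h\bar\vartheta$ and $[\vartheta,[\vartheta,h]]$ have trace norm $O(|U|/L^2)$. Splitting $h$ into positive and negative parts gives $\mathrm{Tr}|\vartheta h\vartheta|\le\mathrm{Tr}\,\vartheta^2|h|$, and likewise for $\bar\vartheta$. With the triangle inequality,

$$E(u)=-\mathrm{Tr}|\vartheta h\vartheta|-\mathrm{Tr}|\bar\vartheta h\bar\vartheta|+O(|U|/L^2).\tag{C1}$$

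The second trace is the same for $\varphi$ and $\varphi^{\rm new}$, by evenness on the region where $\zeta=-1$.

Let $H_c^{\rm out}$ be $H_c(\varphi)$ with $h$ replaced by $\bar\vartheta h\bar\vartheta$. Its expectation is unchanged by the flip and by the replacement of the spins in $A$. Before these operations,

$$\langle H_c\rangle\ge\langle H_c^{\rm out}\rangle-\langle\mathrm{Tr}|\vartheta h(\varphi)\vartheta|\rangle-O(|U|/L^2).\tag{C2}$$

After them, we introduce auxiliary fermions $a_{x\sigma}$ and prepare them in a state controlled by $\tilde\varphi=1_U\varphi^{\rm new}$. Put $\nu_0=g^{3/2}$. Let $\beta(\epsilon)$ equal $0$ for $\epsilon\le-\nu_0$, equal $\pi/2$ for $\epsilon\ge\nu_0$, and be linear in between. For spin $\sigma=\pm1$ we use the Slater determinant, on two copies of the lattice, whose orbitals are the columns of the real isometry

$$\mathcal V=\begin{pmatrix}\cos\beta(h(\sigma\tilde\varphi))\\ \sin\beta(h(\sigma\tilde\varphi))\end{pmatrix}.$$

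The $a_{x\sigma}$ belong to the first copy. We then perform the unitary rotation $c_{x\sigma}\to\bar\vartheta_xc_{x\sigma}+\vartheta_xa_{x\sigma}$ and discard all auxiliary modes. This operation affects only $U$.

We need one bound on the spectral measure $n_x$ of $h(u)$ at a site $x$, valid for every $|u|\le1$. At $\omega=\epsilon+g$ the resolvent identity gives $\|R(u)e_x\|\le2\|Ge_x\|$. Therefore

$$n_x([-\epsilon,\epsilon])\le2\omega^2\|R(u)e_x\|^2\lesssim\epsilon+g .\tag{C3}$$

For fixed $\tilde\varphi$ the auxiliary state is independent of the rest and has definite particle number, so cross terms between $c$ and $a$ vanish. With $\tilde h=h(\tilde\varphi)$, the new electronic energy is

$$\langle H_c^{\rm out}\rangle+\langle\mathrm{Tr}\,\vartheta\tilde h\vartheta\cos2\beta(\tilde h)\rangle .$$

We may replace $\vartheta\tilde h\vartheta$ by $\frac12\{\vartheta^2,\tilde h\}$ at a cost $O(|U|/L^2)$. The function $\epsilon\cos2\beta(\epsilon)+|\epsilon|$ is at most $\nu_0$ and vanishes for $|\epsilon|\ge\nu_0$. By Eq. (C3), the trace is therefore at most

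$$-\mathrm{Tr}|\vartheta h(\varphi^{\rm new})\vartheta|+\tilde O\big((g^{5/2}+L^{-2})|U|\big).$$

With Eqs. (C1) and (C2), this gives the electronic part of Eq. (39).

It remains to account for the effect of the controlled preparation on the transverse field. For $x\in U$, it multiplies the matrix elements of $X_x$ by overlaps $\det(\mathcal V^T\mathcal V')$, where $\mathcal V'$ belongs to the configuration with spin $x$ flipped. Since $\mathrm{Tr}(\mathcal V^T\mathcal V'-1)=-\frac12\|\mathcal V-\mathcal V'\|_2^2$, each overlap is $1-O(\|\mathcal V-\mathcal V'\|_2^2)$ when this norm is small.

The divided differences of $\cos\beta$ and $\sin\beta$ are at most $C[(\nu_0+|\epsilon|)(\nu_0+|\epsilon'|)]^{-1/2}$. The two one-particle Hamiltonians differ by $\pm2g$ at the single site $x$. Expanding in their eigenvectors and using Eq. (C3),

$$\|\mathcal V-\mathcal V'\|_2^2\le Cg^2\int\frac{n_x(d\epsilon)}{\nu_0+|\epsilon|}\int\frac{n'_x(d\epsilon)}{\nu_0+|\epsilon|}\lesssim\frac{g^4}{\nu_0^2}=g .$$

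The transverse-field energy thus changes by $\lesssim Bg|U|\lesssim g^3|U|$, which completes the proof of Eq. (39).

When $A$ is the whole torus we take $\vartheta=1$. There is then no localization error, and Eq. (C2) may be replaced by the identity $\langle H_c\rangle=\langle E\rangle+\langle H_c-E\rangle$, as used in Eq. (42).

## References

[1] T.T.M. Palstra *et al.*, Phys. Rev. Lett. **55** (1985) 2727; C. Broholm *et al.*, Phys. Rev. Lett. **58** (1987) 1467.

[2] P.G. Niklowitz, C. Pfleiderer, T. Keller, M. Vojta, Y.-K. Huang & J.A. Mydosh, Phys. Rev. Lett. **104** (2010) 106406.

[3] A.E. Sikkema, W.J.L. Buyers, I. Affleck & J. Gan, Phys. Rev. B **54** (1996) 9322 (cond-mat/9604157).

[4] W.-W. Yang, J. Zhao, H.-G. Luo & Y. Zhong, Phys. Rev. B **100** (2019) 045148 (arXiv:1903.05295).

[5] T. Kennedy & E.H. Lieb, Physica A **138** (1986) 320.

[6] N. Datta, R. Fernández & J. Fröhlich, J. Stat. Phys. **96** (1999) 545 (math-ph/9809007).

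[7] N. Macris & C.-A. Piguet, Phys. Rev. B **60** (1999) 13484 (cond-mat/9906008).

[8] *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.

[9] X. Zhou, J. Fan & S. Jia, arXiv:2401.00432.

[10] P.G.J. van Dongen, Phys. Rev. Lett. **67** (1991) 757; see also M. Hoyer & J. Schmalian, arXiv:1712.04679.

[11] J.L. Lebowitz & O. Penrose, J. Math. Phys. **7** (1966) 98; M. Cassandro & E. Presutti, Markov Process. Related Fields **2** (1996) 241.

[12] J. Fröhlich & E.H. Lieb, Commun. Math. Phys. **60** (1978) 233; C. Yin & A. Lucas, arXiv:2603.13212.

[13] E. De Giorgi, Rend. Mat. **8** (1975) 277; L. Modica & S. Mortola, Boll. Un. Mat. Ital. B **14** (1977) 285.

[14] J.M. Combes & L. Thomas, Commun. Math. Phys. **34** (1973) 251.

[15] R.B. Griffiths, J. Math. Phys. **8** (1967) 478; R.B. Griffiths, C.A. Hurst & S. Sherman, J. Math. Phys. **11** (1970) 790; C.M. Fortuin, P.W. Kasteleyn & J. Ginibre, Commun. Math. Phys. **22** (1971) 89. For the transverse-field model see J.E. Björnberg & G.R. Grimmett, J. Stat. Phys. **136** (2009) 231.

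[16] G.G. Lorentz, Amer. Math. Monthly **60** (1953) 176; A.H. Tchen, Ann. Probab. **8** (1980) 814.

[17] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, Providence, 2005), Ch. 9.

[18] H.L. Cycon, R.G. Froese, W. Kirsch & B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Ch. 3; M. Lewin, J. Funct. Anal. **260** (2011) 3535.
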